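\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{Id}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Path spaces and vanishing Maslov class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a closed exact Lagrangian in a cotangent bundle,
possibly with subcritical handles attached over a disc, is homology equivalent
to the base and has vanishing Maslov class. The action filtration on the
ordinary Floer complex shows that the homotopy fiber of the projection has
finite dimensional homology. Poincar\'e duality and a parity count then force
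this fiber to be acyclic.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a new proof of the main theorem of Husin and Kragh
\cite{HK}. For cotangent bundles the result is due to Kragh and Abouzaid
\cite{Kr13,Ab}, following work of Fukaya, Seidel and Smith \cite{FSS} and Nadler
\cite{Na}. Guillermou \cite{Gu} gave a proof using microlocal sheaves, and Kragh
\cite{Kr17} gave a short proof of the homology equivalence when the Maslov class
is assumed to vanish. The proof in \cite{HK} covers the following larger class of
domains.

Let $X$ be a closed connected manifold of dimension $n\geq1$ and let $A\subset X$
be an embedded closed $n$-disc. Build a Weinstein domain $W_X$ from $D^*X$ by
successively attaching handles of index less than $n$, each to the part of the
boundary that lies over the interior of $A$ or on earlier handles. Let
$r:W_X\to X$ be the retraction which is the projection on $D^*X$ and sends the
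handles into $A$. When there are no handles, in particular when $n=1$, we take
$A=\varnothing$.

\begin{theorem}\label{thm:main}
Let $L\subset W_X$ be a non-empty closed exact Lagrangian. Then $r|_L:L\to X$
induces an isomorphism on integral homology. The Maslov class of $L$ is zero for
every quadratic complex volume form on $W_X$ that extends the standard one on
$D^*X$.
\end{theorem}

This is \cite[Theorem 1.1]{HK}, where handles are allowed only for $n\geq6$. The
statement about the Maslov class fails for critical handles \cite{Hu}.

The main step is the inequality
\begin{equation}\label{eq:intro}
  \dim H_*(\Phi;\F_2)\leq |L\cap T_{q_0}^*X|^2,
\end{equation}
where $\Phi$ is the homotopy fiber of $L\to X$ and $q_0$ is a generic point away
from $A$. To prove it we take a function $f$ which approximates the length of
paths starting at $q_0$. We rescale $L$ by a factor $\tau$ and push it off itself
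using $df$. For large $\tau$, filtered Floer homology computes the homology of the
sublevel sets of length on $\Phi$. For small $\tau$, all generators gather at the
only critical point of $f$, the constant path, and their number is the right hand
side of \eqref{eq:intro}. In between, the actions move with speed
$O(\min(1,\tau^{-2}))$, which is integrable. So the two answers agree up to a
bounded shift of the filtration, and the shift disappears in the limit of long
paths.

The only Floer theory needed is the differential and the continuation maps, with
constant coefficients in a field. In particular we avoid the derived local
systems, chains on higher dimensional moduli spaces, coproduct and generation
result of \cite{HK}. We do not reprove injectivity on fundamental groups, which is
also obtained in \cite{Ab,HK} but is not part of Theorem~\ref{thm:main}.

Several ingredients come from earlier work. Shrinking $L$ and pushing it off by
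$df$, so that the intersections gather at critical points, is the method of
\cite{Kr17}. That paper also explains the principle, going back to \cite{FSS},
that the fiber of $L\to X$ should behave like a manifold of dimension zero. Our
Lemma~\ref{lem:corner} is a simple case of Poincar\'e duality in fibrations,
compare \cite{Go}. Broken geodesics appear, in a different role, in \cite{Kr13}.
From \cite{HK} we take the removal of the subcritical skeleton by general
position, the comparison of a number with its square, and the idea of treating
$\F_2$ first. The last step, where a grading is shifted around a loop, is a
version of the arguments in \cite[Appendix E]{Kr13} and \cite{HK}; see also
\cite{Se00}. Lemma~\ref{lem:speed} is a form of the known principle that the ends
of a barcode move with the actions of the generators, see for example \cite{DRS}.
What appears to be new is the estimate in Lemma~\ref{lem:middle} and its use to
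prove \eqref{eq:intro}.

\section{Notation and conventions}\label{sec:notation}

Let $(W,\lambda)$ be the completion of $W_X$, and extend $r$ to $W$ by collapsing
the cylindrical end. On any Liouville manifold we write $\psi_\tau$, $\tau>0$, for
the Liouville flow, parametrized so that $\psi_\tau^*\lambda=\tau\lambda$. The
following two properties are immediate from the construction of $W_X$.
\begin{itemize}
\item $W$ contains $T^*X$, with its tautological form, as an open subset. The part
  $W_0\subset T^*X$ lying over $X\setminus\operatorname{int}A$ is closed in $W$.
\item The skeleton $S\subset W$ is compact, and is the union of $X$ and finitely
  many submanifolds of dimension less than $n$. As $\tau\to0$, the flow
  $\psi_\tau$ takes any compact set into any neighborhood of $S$.
\end{itemize}

We replace $r$ by a map that is locally constant on the handles. Choose a chart
in which $A$ is the unit ball, and a smooth non-increasing function $\zeta$ which
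is $1$ on $[0,3/2]$ and $0$ on $[2,\infty)$. Define $\kappa_t:X\to X$,
$t\in[0,1]$, by $\kappa_t(q)=(1-t\zeta(|q|))q$ in the chart and by the identity
elsewhere. It is a diffeomorphism for $t<1$, while $\kappa=\kappa_1$ collapses a
neighborhood of $A$ to a point. (If $A=\varnothing$ we put $\kappa_t=\id$.) Set
\[
  \rho=\kappa\circ r:W\to X,\qquad p=\rho|_L:L\to X.
\]
Then $\rho$ is smooth and homotopic to $r$. It equals $\kappa\circ\pi$ on $T^*X$,
where $\pi$ is the projection, it is locally constant outside $W_0$, and
$\rho\circ\psi_\tau=\rho$.

Fix a metric on $X$ and a regular value $q_0$ of $p$ outside the support of the
$\kappa_t$. Then $L$ is transverse to $\rho^{-1}(q_0)=T^*_{q_0}X$. Let $\Phi$ be
the homotopy fiber of $p$ over $q_0$. We do not assume that $L$ is connected.

All of this lifts to any finite connected cover of $X$, with $A$ becoming a finite
union of discs, and $\Phi$ is unchanged up to homotopy.
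Sections~\ref{sec:paths} and~\ref{sec:finite} apply verbatim to such covers.

A \emph{persistence module} $V$ is a family of vector spaces $V^b$, $b\in\R$, over
a field $\F$, with compatible maps $V^b\to V^c$ for $b\leq c$. Let $R_V(b,c)$ be
the rank of this map. We define $D(V,V')$ as the infimum of all $\epsilon>0$ such
that
\[
  R_V(b-\epsilon,c+\epsilon)\leq R_{V'}(b,c)\quad\text{and}\quad
  R_{V'}(b-\epsilon,c+\epsilon)\leq R_V(b,c)\qquad\text{for all }b<c.
\]
This is the erosion distance of \cite{Pa}, and it satisfies the triangle
inequality. A function $h$ on a closed manifold gives the module
$V(h)^b=H_*(\{h<b\};\F)$, and clearly $D(V(h),V(h'))\leq\max|h-h'|$.

\section{Floer theory with action filtration}\label{sec:floer}

In this section $(M,\lambda)$ is any Liouville manifold of finite type. We recall
the facts we need about filtered Floer homology, and sharpen the usual stability
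estimate.

A \emph{brane} is a closed embedded Lagrangian $K\subset M$ with a function $g_K$
such that $dg_K=\lambda|_K$. Either $\F=\F_2$, or all branes are oriented and carry
relative spin structures for a common class in $H^2(M;\F_2)$. These structures are
carried along in isotopies. We give $\psi_\tau K$ the primitive
$\tau g_K\circ\psi_\tau^{-1}$. If $\phi^*\lambda=\lambda+dH$ for a specified
function $H$, we give $\phi K$ the primitive $(g_K+H)\circ\phi^{-1}$.

The \emph{speed} of an isotopy of branes $K_s$, parametrized by embeddings $i_s$,
is
\[
  v_s=\partial_s(g_{K_s}\circ i_s)-\lambda(\partial_si_s),
\]
regarded as a function on $K_s$. It does not depend on the parametrization, and it
is preserved when a fixed $\phi$ as above is applied to the isotopy. With the
convention $d\lambda(X_H,\cdot)=dH$, any compactly supported Hamiltonian extending
$v_s$ generates the isotopy, primitives included.

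In a Weinstein neighborhood of $K$ we can write
\begin{equation}\label{eq:G}
  \lambda=\lambda_{\mathrm{can}}+dG,\qquad G|_K=g_K.
\end{equation}
For $h:K\to\R$ with small differential, let $\Gamma(h)$ be the graph of $dh$, with
primitive $G+h$. Every brane which is $C^1$-close to $K$ has this form, and the
isotopy $\Gamma(h_s)$ has speed $\partial_sh_s$.

For a pair of branes $P=(K,K')$, the \emph{action} of $z\in K\cap K'$ is
$g_{K'}(z)-g_K(z)$. The set of actions is the \emph{spectrum} of $P$. It is compact,
and it is nowhere dense by Sard's theorem, since it consists of critical values of
$g_{K'}-G$ on $K'$. Filtered Floer homology is a persistence module $HF^b(P)$. It
is defined by a small perturbation for $b$ outside the spectrum, and as the direct
limit from below for the remaining $b$. We write $D(P,\cdot)$ for
$D(HF(P),\cdot)$. We use the following standard properties; see \cite{Fl88,Fl89}
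for the complex, \cite[Section 2]{BC} for the filtration, and
\cite[Chapter 8]{FOOO} for signs.
\begin{itemize}
\item[(F1)] If $b$ is not in the spectrum and the intersection points of action
  less than $b$ are transverse, then $HF^b(P)$ is the homology of a complex with
  these points as a basis. The complex is a direct sum over the pairs consisting
  of a component of $K$ and a component of $K'$. For any pair $P$, if $[b,c]$
  misses the spectrum then $HF^b(P)\to HF^c(P)$ is an isomorphism.
\item[(F2)] Applying one Hamiltonian isotopy to both branes does not change
  $HF(P)$, and $HF^{\tau b}(\psi_\tau P)\cong HF^b(P)$ as persistence modules. If
  $K'_s$ is an isotopy with speed $v_s$, the continuation maps give
  \[
    D\big((K,K'_0),(K,K'_1)\big)\leq\int_0^1\max|v_s|\,ds.
  \]
\item[(F3)] If $h:K\to\R$ is Morse and $s>0$ is small enough, then
  $HF(K,\Gamma(sh))\cong V(sh)$. Indeed, for a suitable almost complex structure
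  the Floer complex is the Morse complex of $sh$.
\end{itemize}

\begin{lemma}\label{lem:constant}
If the spectrum of $P_u=(K,K'_u)$ is constant along an isotopy $K'_u$,
$u\in[0,1]$, then $D(P_0,P_1)=0$.
\end{lemma}

\begin{proof}
Write $R_u$ for the rank function of $HF(P_u)$. Let $b<c$ have distance more than
$\epsilon>0$ from the spectrum. For $u'$ close to $u$, (F1) and (F2) give
\[
  R_u(b,c)=R_u(b-\epsilon,c+\epsilon)\leq R_{u'}(b,c),
\]
and likewise with $u$ and $u'$ exchanged. So $R_u(b,c)$ is independent of $u$. The
lemma follows since the complement of the spectrum is dense.
\end{proof}

The next lemma says that in (F2) only the speed at the intersection points
matters.

\begin{lemma}\label{lem:speed}
Let $P_s=(K_s,K'_s)$, $s\in[s_0,s_1]$, be a pair of isotopies with speeds $v_s$ and
$v'_s$. Let $a\geq0$ be a continuous function such that $|v'_s-v_s|\leq a(s)$ on
$K_s\cap K'_s$. Then
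\[
  D(P_{s_0},P_{s_1})\leq\int_{s_0}^{s_1}a(s)\,ds.
\]
\end{lemma}

\begin{proof}
Apply to both branes the inverse of a Hamiltonian flow generating $K_s$. This
preserves the difference of the speeds at the intersection points, so we may
assume that $K_s=K$ is constant and $v_s=0$.

Fix $s$ and $\epsilon>0$. For $t$ near $s$ we have $K'_t=\Gamma(h_t)$ in a
Weinstein neighborhood of $K'_s$, where $h_t=(t-s)v'_s+O((t-s)^2)$. Choose
$\beta:K'_s\to[0,1]$ which is $1$ on an open neighborhood $U$ of $K\cap K'_s$ and
is supported where $|v'_s|<a(s)+\epsilon$. Consider the branes
\[
  \Gamma\big((1-u+u\beta)h_t\big),\qquad u\in[0,1].
\]
The compact set $K'_s\setminus U$ is disjoint from $K$. So for $t$ close enough to
$s$ these branes meet $K$ only over $U$, where neither they nor their primitives
depend on $u$. By Lemma~\ref{lem:constant} the pair $(K,\Gamma(\beta h_t))$ has
distance $0$ from $P_t$. By (F2) its distance from $P_s$ is at most
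$\max|\beta h_t|$. Hence
\[
  D(P_s,P_t)\leq(a(s)+2\epsilon)|t-s|
\]
for $t$ close to $s$. By (F2) the function $s\mapsto D(P_{s_0},P_s)$ is Lipschitz,
and we have shown that its derivative is at most $a(s)$ wherever it exists.
\end{proof}

\section{Broken geodesics}\label{sec:paths}

In this section we construct the function used to push $L$ off itself. The space
of paths $\gamma:[0,1]\to X$ of Sobolev class $H^1$ with $\gamma(0)=q_0$ is
contractible and fibers over $X$. So we may take
\[
  \Phi=\{(\gamma,x)\mid x\in L,\ \gamma(0)=q_0,\ \gamma(1)=p(x)\}.
\]
Let $\Phi^b\subset\Phi$, $b>0$, be the open subset where
$\int|\dot\gamma|^2<b^2$. Then $H_*(\Phi)$ is the direct limit of the groups
$H_*(\Phi^b)$.

\begin{lemma}\label{lem:f}
For every $T>3$ there are a power $Y$ of $X$ and a smooth function
$f:Y\times X\to[0,T]$, written $f(y,q)$, with the following properties.
\begin{itemize}
\item[(a)] The only critical point of $f$ with value less than $T$ is a
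  non-degenerate minimum $o\in Y\times\{q_0\}$, and $f(o)=0$.
\item[(b)] $|\partial_qf|\leq2$ at every point where $\partial_yf=0$.
\item[(c)] Let $h(y,x)=f(y,p(x))$ on $Y\times L$. For $1\leq b\leq T-1$ there are
  homotopy equivalences $\{h<b\}\to\Phi^b$ which commute with the inclusions.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta$ be the injectivity radius of $X$ and choose $m\geq2$ with
$\delta\sqrt m>T+1$. Put $Y=X^{m-1}$, write $y=(q_1,\dots,q_{m-1})$ and $q=q_m$,
and define $\ell\geq0$ by
\[
  \ell(y,q)^2=m\sum_{i=1}^m d(q_{i-1},q_i)^2.
\]
Where $\ell<\delta\sqrt m$, each distance in the sum is less than $\delta$. There
$\ell^2$ is smooth, and is the energy of the broken geodesic which passes through
$q_i$ at time $i/m$. Let $f=\chi(\ell)$, where $\chi$ is smooth,
\[
  \chi(t)=t^2\ \text{near }0,\qquad \chi(t)=t\ \text{on }[1,T-1],\qquad
  \chi(t)=T\ \text{for }t\geq T+1,
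\]
and $0<\chi'\leq2$ on $(0,T+1)$. Then $f$ is smooth.

Suppose that $\partial_yf=0$ and $0<\ell<T+1$. Then
$\exp_{q_i}^{-1}(q_{i-1})+\exp_{q_i}^{-1}(q_{i+1})=0$ for $0<i<m$, so all $m$
segments have length $\ell/m$. Thus
$|\partial_q\ell^2|=2m\,d(q_{m-1},q_m)=2\ell$, and
$|\partial_qf|=\chi'(\ell)\in(0,2]$. At the points with $\ell\geq T+1$ we have
$f=T$ and $df=0$. The only point with $\ell=0$ is $o=(q_0,\dots,q_0)$, which is a
non-degenerate minimum of $\ell^2$. This proves (a) and (b).

In (c), the set $\{h<b\}$ is the subspace of $\Phi^b$ where $\gamma$ is a broken
geodesic as above. The usual deformation \cite[\S16]{Mi}, which replaces longer and
longer initial parts of a path by broken geodesics, fixes the endpoints and does
not increase energy. It is therefore a deformation retraction of $\Phi^b$ onto
this subspace.
\end{proof}

\section{The homotopy fiber has finite homology}\label{sec:finite}

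In this section we prove the following proposition.

\begin{proposition}\label{prop:finite}
Assume either that $\F=\F_2$, or that $X$ and $L$ are orientable and $w_2(L)$ lies
in $p^*H^2(X;\F_2)$. Let $N=|L\cap T^*_{q_0}X|$, and let $k$ be the number of
components of $L$ on which $p$ has odd degree. Then
\[
  k^2\leq\dim H_*(\Phi;\F)\leq N^2.
\]
\end{proposition}

Fix a primitive $g$ of $\lambda|_L$. Given $T>3$, take $Y$, $f$ and $h$ from
Lemma~\ref{lem:f} and put
\[
  M=T^*Y\times W,\qquad K=Y\times L,\qquad K_\tau=\psi_\tau K.
\]
We give $K$ the primitive $g$. Under the second assumption of the proposition,
$K$ is orientable and $w_2(K)$ extends over $M$, so we can fix a relative spin
structure.

The Hamiltonian $H(y,\eta,z)=f(y,\rho(z))$ on $M$ restricts to $h$ on $K$. Its flow
is
\begin{equation}\label{eq:flow}
  \phi_s(y,\eta,z)=
  \big(y,\ \eta+s\,\partial_yf(y,\rho(z)),\ z+s\,\kappa^*\partial_qf(y,\rho(z))\big).
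\end{equation}
Here the last entry is a sum in a cotangent fiber if $z\in W_0$, and is $z$
otherwise. We have $\phi_s^*\lambda=\lambda+s\,dH$ and
$\psi_\tau\phi_s=\phi_{\tau s}\psi_\tau$. Write $\phi=\phi_1$ and consider the
pairs
\[
  P_\tau=(K_\tau,\phi K_\tau),\qquad 0<\tau<\infty.
\]
We first bound their variation, and then compute them for large and for small
$\tau$.

\begin{lemma}\label{lem:middle}
There is a constant $C$, independent of $T$, such that
$D(P_\tau,P_{\tau'})\leq C$ for all $\tau,\tau'>0$.
\end{lemma}

\begin{proof}
We first show that there is a constant $C_1$ such that
\begin{equation}\label{eq:quadratic}
  |g(x)-g(x')|\leq C_1|x-x'|^2
\end{equation}
whenever $x,x'\in L\cap W_0$ lie in the same cotangent fiber. Cutting off the
function in \eqref{eq:G} for the brane $L\subset W$ gives a smooth $G:W\to\R$ with
$G|_L=g$ and $dG=\lambda$ at every point of $L$. Since $\lambda$ vanishes on
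vertical vectors, $x$ is a critical point of the restriction of $G$ to its fiber.
The compact set $L\cap W_0$ lies in a disc bundle on which the vertical Hessian of
$G$ is bounded. So \eqref{eq:quadratic} follows from Taylor's formula.

The form $\lambda$ vanishes on the Liouville vector field. Hence the speed of
$K_\tau$ at $\psi_\tau(y,0,x)$ is $\partial_\tau(\tau g(x))=g(x)$, and this is also
the speed of $\phi K_\tau$ at $\phi\psi_\tau(y,0,x)$. At an intersection point
\[
  \phi\psi_\tau(y,0,x)=\psi_\tau(y,0,x')
\]
the two speeds therefore differ by $g(x)-g(x')$. By \eqref{eq:flow} such a point
has $\partial_yf(y,p(x))=0$. Moreover, either $x=x'$, or $x$ and $x'$ lie in the
same fiber of $W_0$ and $\tau(x'-x)=\kappa^*\partial_qf$. In the second case
Lemma~\ref{lem:f}(b) gives $|x-x'|\leq2\max\|d\kappa\|/\tau$. Since $g$ is also
bounded, \eqref{eq:quadratic} shows that in both cases
\[
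  |g(x)-g(x')|\leq C_2\min(1,\tau^{-2}),
\]
with $C_2$ independent of $T$. The integral of the right hand side over
$(0,\infty)$ is $2C_2$, and Lemma~\ref{lem:speed} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
$D(P_\tau,V(h))\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Put $s=1/\tau$. Then $P_\tau=\psi_\tau(K,\phi_sK)$, so
$HF^b(P_\tau)\cong HF^{sb}(K,\phi_sK)$. The isotopy $\phi_sK$ has speed $h$ at
$s=0$, so for small $s$ it equals $\Gamma(h_s)$ with $h_s=sh+O(s^2)$. Let $h'$ be a
Morse function on $K$. For small $s$, (F2) and (F3) give
\[
  D\big((K,\phi_sK),V(sh')\big)\leq s\max|h-h'|+O(s^2).
\]
Dividing the filtration by $s$ we get
$D(P_\tau,V(h))\leq2\max|h-h'|+O(s)$. We can choose $h'$ arbitrarily close to $h$.
\end{proof}

\begin{lemma}\label{lem:small}
For small $\tau$ there are a pair $P'$ with $D(P_\tau,P')\leq1$ and an integer $e$
with $k^2\leq e\leq N^2$, such that $HF^b(P')\to HF^c(P')$ has rank $e$ whenever
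$1\leq b<c\leq T-1$.
\end{lemma}

\begin{proof}
Let $B=Y\times X$, so that $T^*B$ is open in $M$, and give $B$ the primitive $0$.
The skeleton $S_M=Y\times S$ is the union of $B$ and finitely many submanifolds of
dimension less than $\frac12\dim M$. We make two small perturbations of $\phi$.
Neither is needed if there are no handles.

Put $f_t(y,q)=f(y,\kappa_t(q))$. Then $\phi B$ is the graph of $df_1$, with
primitive $f_1$. Choose $t<1$ with $\max|f_t-f_1|<\frac12$. Pull $f_t-f_1$ back to
$T^*B$ and cut it off outside a disc bundle containing the graphs of $df_t$ and
$df_1$. Its time one flow $\theta_1$ takes $\phi B$ to the graph of $df_t$, with
primitive $f_t$. Since $\kappa_t$ is a diffeomorphism fixing $q_0$, the function
$f_t$ satisfies Lemma~\ref{lem:f}(a). So $\theta_1\phi B$ meets $B$ transversely at
$o$ with action $0$, and all other intersections have action $T$.

Next choose finitely many compactly supported Hamiltonians whose vector fields
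span $TM$ along the compact set $\theta_1\phi(S_M)$. Let $\theta_2$ be the time one
flow of a small generic linear combination of them, bounded by $\frac12$, and put
$\phi'=\theta_2\theta_1\phi$. By Sard's theorem and the dimension bound, if $z$ and
$\phi'(z)$ both lie in $S_M$, then both lie in $B$. As $\theta_2$ is small,
$\phi'B\cap B$ consists of one transverse point $o'$ with action in $(-1,1)$,
together with points of action greater than $T-1$. Both $o'$ and
$\phi'^{-1}(o')$ are as close to $o$ as we like.

Let $P'=(K_\tau,\phi'K_\tau)$. By (F2), $D(P_\tau,P')\leq1$ for every $\tau$. As
$\tau\to0$, the brane $K_\tau$ enters any neighborhood of $S_M$ and its primitive
tends uniformly to $0$. By compactness, the intersection points of $P'$ with action
at most $T-1$ therefore converge to $o'$, and their actions converge to that of
$o'$.

Over a small ball $O$ around $q_0$, the Lagrangian $L$ is a disjoint union of $N$
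graphs. So over $Y\times O$ the brane $K_\tau$ is a disjoint union of $N$ graphs,
which converge to $B$ in $C^1$ as $\tau\to0$. Since $o'$ is transverse, for small
$\tau$ each of the $N$ sheets of $\phi'K_\tau$ meets each of the $N$ sheets of
$K_\tau$ exactly once near $o'$, and does so transversely. Thus $P'$ has exactly
$N^2$ intersection points of action at most $T-1$, all transverse and with action
in $(-1,1)$.

By (F1), for $b\in[1,T-1]$ the groups $HF^b(P')$ are all identified with the
homology of one complex of dimension $N^2$. Let $e\leq N^2$ be the dimension of
this homology. If the component $L_i$ meets $T^*_{q_0}X$ in $N_i$ points, then the
complex is a direct sum of complexes of dimensions $N_iN_j$. Exactly $k^2$ of these
dimensions are odd, and a complex of odd dimension has non-zero homology. Hence
$e\geq k^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
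Put $C'=C+2$. The three lemmas give $D(V(h),P')<C'$. Suppose that
\[
  b\geq C'+1,\qquad c>b+2C',\qquad T\geq c+C'+1.
\]
Then
\[
  e=R_{HF(P')}(b-C',c+C')\leq R_{V(h)}(b,c)\leq R_{HF(P')}(b+C',c-C')=e.
\]
By Lemma~\ref{lem:f}(c), the map $H_*(\Phi^b;\F)\to H_*(\Phi^c;\F)$ thus has rank
$e$. The constant $C'$ does not depend on $T$, and any two pairs $(b,c)$ satisfying
the first two conditions can be treated with a single $T$. So the rank is the same
number $e\in[k^2,N^2]$ for all such pairs. Letting first $c$ and then $b$ tend to
infinity gives $\dim H_*(\Phi;\F)=e$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

Throughout this section $L$ is non-empty, and hence so is $\Phi$.

\begin{lemma}\label{lem:corner}
If $H_*(\Phi;\F)$ is finite dimensional, then it is concentrated in degree $0$.
\end{lemma}

\begin{proof}
Let $\mathcal H^j$ be the local system on $X$ with fiber $H^j(\Phi;\F)$, and let
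$d$ be the largest degree with $\mathcal H^d\neq0$. Let
$\mathcal U=(\mathcal H^d)^*\otimes\mathrm{or}_X$, where $\mathrm{or}_X$ is the
orientation system. The Serre spectral sequence
\[
  E_2^{i,j}=H^i(X;\mathcal H^j\otimes\mathcal U)\ \Longrightarrow\
  H^{i+j}(L;p^*\mathcal U)
\]
vanishes for $i>n$ and for $j>d$, so the corner $E_2^{n,d}$ survives. By Poincar\'e
duality this corner is $H_0(X;\mathcal H^d\otimes(\mathcal H^d)^*)$, which maps onto
$\F$ by evaluation. Thus $H^{n+d}(L;p^*\mathcal U)\neq0$. Since $L$ has dimension
$n$, we get $d=0$.
\end{proof}

\begin{lemma}\label{lem:mod2}
The space $\Phi$ has the $\F_2$-homology of a point.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:finite} and Lemma~\ref{lem:corner}, $\Phi$ has a finite
number $k\geq1$ of components, each with the $\F_2$-homology of a point. Pass to the
finite cover $X'\to X$ given by the kernel of the action of $\pi_1(X)$ on
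$\pi_0(\Phi)$. The pullback $L'$ of $L$ has $k$ components. Each of them maps to
$X'$ with a component of $\Phi$ as homotopy fiber. These maps are therefore
isomorphisms on $\F_2$-homology, and in particular have odd degree. The lower bound
in Proposition~\ref{prop:finite}, applied to $L'$, now reads
$k^2\leq\dim H_*(\Phi;\F_2)=k$. Hence $k=1$.
\end{proof}

\begin{theorem}\label{thm:homology}
The space $\Phi$ has the integral homology of a point. Consequently $p$, and hence
$r|_L$, is a homology equivalence.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mod2} the map $p^*$ is an isomorphism on $\F_2$-cohomology, and
the same holds on every finite cover of $X$. Write $w_1(L)=p^*\alpha$ and pass to a
finite cover on which $\alpha$ and $w_1(X)$ vanish. This does not change $\Phi$. On
the cover both manifolds are orientable and $w_2(L)$ is in the image of $p^*$. So
Proposition~\ref{prop:finite} and Lemma~\ref{lem:corner} apply to every field. As
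$\Phi$ is connected, it has the homology of a point over every field, and therefore
over $\Z$. The statement about $p$ follows from the Serre spectral sequence.
\end{proof}

\begin{theorem}\label{thm:maslov}
The Maslov class of $L$ is zero for every extension $\Theta$ of the standard
quadratic complex volume form.
\end{theorem}

\begin{proof}
Extend $\Theta$ to $W$. After a homotopy we may assume that it is standard on
$W_0$, so that its phase is the same constant on all the fibers of $W_0$. By
Theorem~\ref{thm:homology} the Maslov class of $L$ is $p^*\nu$ for some
$\nu\in H^1(X;\Z)$. Represent $\nu$ by a smooth map $u:X\to S^1$ and put
$\Theta'=(u\circ\rho)^{-1}\Theta$. For $\Theta'$ the Maslov class of $L$ vanishes,
so we can choose gradings of $L$ and of the contractible Lagrangian
$F=T^*_{q_0}X$.

Since $F$ is properly embedded and conical, the Floer homology $HF_*(F,L;\F_2)$ is
defined. It is $\Z$-graded, finite dimensional, and invariant under graded
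Hamiltonian isotopies of $L$; see \cite{Se00,Se08}. It is non-zero because $p$ has
odd degree, so that the complex has an odd number of generators.

Every element of $\pi_1(X,q_0)$ is represented by a smooth loop $\gamma$ in
$X\setminus A$. Choose an isotopy of $X$, supported in $X\setminus A$, which drags
$q_0$ around $\gamma$. Its cotangent lift extends by the identity to a Hamiltonian
isotopy $\sigma_t$ of $W$ that preserves $\lambda$. We carry the gradings of $F$
and $L$ along $\sigma_t$. The $\Theta'$-phase of $\sigma_tF=T^*_{\gamma(t)}X$ is a
constant times $u(\kappa(\gamma(t)))^{-1}$. So $\sigma_1F$ is $F$ with its grading
shifted by $\pm\nu(\gamma)$, while $\sigma_1L$ is graded Hamiltonian isotopic to
$L$. It follows that
\[
  HF_*(F,L;\F_2)\cong HF_*(\sigma_1F,\sigma_1L;\F_2)\cong
  HF_{*\pm\nu(\gamma)}(F,L;\F_2).
\]
A non-zero finite dimensional graded vector space is not isomorphic to a
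non-trivial shift of itself. Hence $\nu(\gamma)=0$ for all $\gamma$, and $\nu=0$.
\end{proof}

Theorems~\ref{thm:homology} and~\ref{thm:maslov} together prove
Theorem~\ref{thm:main}.

\end{document}
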